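\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ai}{Ai}

\title{Algebraic independence of the total integrals of Painlev\'e II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every polynomial in $x,u,u'$ has a regularized total integral along the Ablowitz--Segur solutions and along the generic purely imaginary solutions of the homogeneous Painlev\'e II equation. Two of these integrals are known functions of the monodromy data: that of $u$, and that of the Hamiltonian, which gives the connection constant of the tau function. We prove that, up to linear combinations and integration by parts, no other total integral has a closed form. The remaining integrals and all their derivatives with respect to the monodromy data are algebraically independent, even over a field containing the Gamma and Barnes functions. For example, the total integral of $u^n$ has a closed form exactly for $n=1,2,4$. The proof describes an integrand by its residues at the movable poles, and shows that the monodromy group of these poles contains infinite alternating groups.
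\end{abstract}

\section{Introduction}

This paper determines which polynomials in $x$, $u$ and $u'$ can be integrated in closed form over the real line, when $u$ ranges over a family of global solutions of the Painlev\'e II equation
\begin{equation}\label{pII}
u''=2u^3+xu .
\end{equation}

Two such evaluations are known. Baik, Buckingham, DiFranco and Its \cite{BBDI} computed the total integral of $u$, which enters the tails of the GOE and GSE Tracy--Widom distributions. The total integral of the Hamiltonian
\[
H=(u')^2-xu^2-u^4,\qquad H'=-u^2,
\]
is the logarithm of the connection constant of the tau function. It was found for the Hastings--McLeod solution in \cite{DIK,BBD}, for the Ablowitz--Segur solutions by Bothner and Buckingham \cite{BB}, and for generic solutions by Its, Lisovyy and Prokhorov \cite{ILP}. The work on the inhomogeneous equation \cite{Mil,Kok,DXZ,ILTZ} concerns the same two integrands.

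The integrands of \cite{BBDI} fall into three classes of increasing difficulty. First come the conserved densities of the mKdV equation, which are total derivatives. Next comes $u$, and last comes $xu^2=H-(xH)'$. It is suggested in \cite[Remark 1]{BBDI} that the first class might be explained by residues at the poles of $u$, in the spirit of a theorem of Treves \cite{Tre}. We show that this list is complete and that residues explain all of it: \emph{a total integral has a closed form if and only if the residue of the integrand at a pole depends only on the sign of the residue of $u$.} The other total integrals satisfy no algebraic or differential relations beyond those given by linearity, integration by parts and the two known formulae (Theorem \ref{main}). This differs from the algebraic independence theorems for Painlev\'e transcendents as functions of $x$, such as \cite{NP}, which do not address definite integrals or dependence on the monodromy data.

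We use the following parametrization of solutions (see \cite{FIKN} and \cite[Section 1]{BBDI}). Let $s=(s_1,s_2,s_3)$ lie on the smooth surface
\begin{equation}\label{cubic}
s_1-s_2+s_3+s_1s_2s_3=0,
\end{equation}
and put $s_{j+3}=-s_j$. For a solution of \eqref{pII}, the linear system
\begin{equation}\label{lax}
\Psi_\lambda=\bigl(-i(4\lambda^2+x+2u^2)\sigma_3-4u\lambda\sigma_2-2u'\sigma_1\bigr)\Psi,
\end{equation}
where the $\sigma_j$ are the Pauli matrices, has vector solutions $e_j$, $j\in\Z/6\Z$, that decay on the rays $\arg\lambda=(2j-1)\pi/6$. They are the columns of the solution of the Riemann--Hilbert problem, whose jump conditions read
\begin{equation}\label{stokes}
e_{j+1}=e_{j-1}+s_je_j,\qquad \det(e_j,e_{j+1})=(-1)^j .
\end{equation}
The \emph{monodromy data} $s$ do not depend on $x$, and they depend holomorphically on the initial values of $u$. Each point of \eqref{cubic} comes from exactly one solution $u(x;s)$. This function is meromorphic in $(x,s)$, and $u(x;-s)=-u(x;s)$.

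The idea of the proof is to continue a total integral analytically in $s$. Poles then cross the contour, and the integral picks up their residues. We show that the poles can be permuted almost arbitrarily, so that the integral has too many branches to satisfy any relation. Using monodromy as an obstruction to explicit formulae is the principle of Khovanskii's topological Galois theory \cite{Kho}. The link between poles and anharmonic oscillators goes back to Its and Novokshenov \cite{IN}; see also \cite{Mas,BCG}. Eremenko and Gabrielov \cite{EG} computed a related monodromy, for the eigenvalues of the even quartic oscillator, by Nevanlinna theory. We use instead Thurston's grafting coordinates, in the form established by Gupta and Mj \cite{GM}.

Section \ref{sec:statement} contains the definitions and the main theorem. In Section \ref{sec:res} we classify integrands by their residues. Sections \ref{sec:osc} and \ref{sec:mon} give an exact labelling of the poles and determine their monodromy. In Section \ref{sec:wkb} we use the large poles to exclude linear relations among residues and their derivatives. The total integrals are continued in Section \ref{sec:cont}, and the proof is completed in Section \ref{sec:proof}.

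\section{Total integrals and closed forms}\label{sec:statement}

Apart from the two Hastings--McLeod solutions, the global solutions considered in \cite{BBDI} come in the following families.
\begin{itemize}
\item The Ablowitz--Segur solutions have $s_2=0$, $s_3=-s_1$, and $u\sim k\Ai(x)$ as $x\to+\infty$, where $k=is_1$. They are real for $-1<k<1$ and purely imaginary for $k\in i\mathbb R$. We put
\[
M_1=\{s:\ s_2=0,\ s_3=-s_1,\ k\in\C\setminus\{0,1,-1\}\}.
\]
\item The generic purely imaginary solutions have $s_3=-\overline{s_1}$ and $\operatorname{Im}s_1\ne0$. For $s_1\neq\pm i$ they belong to the open subset $M_2$ of \eqref{cubic} on which
\[
s_1s_2s_3(1+s_1s_2)(1+s_2s_3)(1-s_1s_3)\ne0 .
\]
\end{itemize}
Throughout, $M$ is either $M_1$ or $M_2$. We call the real and purely imaginary solutions just listed the \emph{physical points} of $M$. They have no real poles, and they form a totally real submanifold of $M$ of maximal dimension.

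Let $\R=\C[x,u,v]$, where $v$ stands for $u'$, and let
\[
D=\partial_x+v\,\partial_u+(2u^3+xu)\,\partial_v
\]
be the total derivative. Take $P\in\R$ and a physical point. We show in Section \ref{sec:cont} that, as $x\to\pm\infty$, a primitive of $P$ equals a constant $C_\pm$, plus a finite combination of $\log|x|$ and terms $|x|^{\nu}e^{im\theta}$ with $(\nu,m)\ne(0,0)$, plus $o(1)$. Here $\theta$ is the phase of the oscillations of $u$. The \emph{total integral} of $P$ is
\[
I_P(s)=C_+-C_- .
\]
It is the ordinary integral whenever that converges. We also show that all the $I_P$ extend holomorphically to a small ball $M^0\subset M$ about any physical point. Fix such a ball. For instance, on $M_1$, with $\kappa=\frac1{2\pi}\log(1-k^2)$ and $G$ the Barnes function, the results of \cite{BBDI,BB} are
\begin{equation}\label{known}
I_u=\frac12\log\frac{1+k}{1-k},\qquad
I_H=-\kappa^2\log8-\log\bigl(G(1+i\kappa)G(1-i\kappa)\bigr).
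\end{equation}

We give the words ``closed form'' a wide meaning. Call a subset of $M$ \emph{thin} if it is a countable union of locally closed analytic sets of positive codimension. A path with endpoints outside a thin set can be perturbed so as to avoid it. A group \emph{obeys a law} if some nontrivial word of a free group is identically equal to $1$ on it. Solvable groups and groups of finite exponent obey laws.

\begin{defn}
A meromorphic function on $M^0$ is \emph{tame} if, for some thin set $E$, it continues holomorphically along every path in $M\setminus E$, and the group of permutations of its branches induced by $\pi_1(M\setminus E)$ obeys a law. A function \emph{has a closed form} if it satisfies a nontrivial algebraic differential equation with tame coefficients. On $M_2$ a single partial differential equation suffices.
\end{defn}

Products and extensions of groups obeying laws again obey laws. Hence the tame functions form a differential field $\mathcal K$. It contains the rational functions, and it is stable under integration, solution of algebraic equations, and substitution into any function meromorphic on $\C^n$. Thus $\mathcal K$ contains every finite expression built from algebraic functions, $\exp$, $\log$, $\Gamma$, $G$, $\zeta$, polylogarithms and indefinite integrals. Closed forms include, in addition, hypergeometric, modular and Painlev\'e functions of such expressions.

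\begin{thm}\label{main} {\bf [Algebraic independence]}
Let $M=M_1$ or $M_2$. Suppose that $P_1,\dots,P_n\in\R$ are linearly independent modulo $D\R+\C u+\C H$. Then $I_{P_1},\dots,I_{P_n}$ and their derivatives of all orders with respect to the monodromy data are algebraically independent over $\mathcal K$. In particular, this holds for the total integrals of
\[
x^iH^ju\quad\text{and}\quad x^iH^{j+1},\qquad i,j\ge0,\quad (i,j)\ne(0,0).
\]
\end{thm}

\begin{cor}\label{closed} {\bf [Classification of closed forms]}
On either family, the following are equivalent for $P\in\R$.
\begin{enumerate}
\item[(i)] $I_P$ has a closed form.
\item[(ii)] The residue of $P$ at a pole of a solution of \eqref{pII} depends only on the residue of $u$ there.
\item[(iii)] $P=c\,u+c'H+DQ$ for some $c,c'\in\C$ and $Q\in\R$.
\end{enumerate}
For $n\ge1$, the total integral of $u^n$ has a closed form if and only if $n=1$, $2$ or $4$.
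\end{cor}

\section{Residues and total derivatives}\label{sec:res}

At a pole $x=a$ of a solution of \eqref{pII} we have, with $y=x-a$ and $\eps=\pm1$,
\begin{equation}\label{laurent}
u=\eps\Bigl(\frac1y-\frac a6\,y-\frac14\,y^2+\Bigl(\frac{7a^2}{360}-\frac h{10}\Bigr)y^3+\cdots\Bigr),
\qquad H=\frac1y+h+\frac a3\,y+\cdots .
\end{equation}
Each triple $(\eps,a,h)$ occurs for exactly one solution, and all coefficients are polynomials in $a,h$. So each $P\in\R$ has two residues $\Res_\eps P\in\C[a,h]$. We assign degrees
\[
\deg x=\deg a=\deg v=2,\qquad \deg u=1,\qquad\deg h=4,\qquad \deg y=-1 .
\]

\begin{thm}\label{residue} {\bf [Residue theorem]}
The map $P\mapsto(\Res_+P,\Res_-P)$ induces an isomorphism $\R/D\R\to\C[a,h]^2$. The polynomials $x^iH^ju$ and $x^iH^{j+1}$, $i,j\ge0$, form a basis of $\R/D\R$. Both residues of $P$ are constant if and only if $P\in D\R+\C u+\C H$.
\end{thm}

\begin{proof}
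Write $D=D_0+\partial_x$. The derivation $D_0$ kills $x$ and $H$ and raises degree by $1$, while $\partial_x$ lowers it by $2$. As a module over $\C[x,H]$, the ring $\R$ is generated by the $u^n$ and the $u^nv$. We have
\[
D_0u^{n+1}=(n+1)u^nv,\qquad D_0(u^nv)=(n+2)u^{n+3}+(n+1)xu^{n+1}+nHu^{n-1}.
\]
Hence $1,u,u^2$ generate $\R$ over $\C[x,H]$ modulo $D_0\R$. Since $D_0Q\equiv-\partial_xQ$ modulo $D\R$, induction on the degree shows that $\R=D\R+\C[x,H]\{1,u,u^2\}$. Moreover $x^i\in D\R$ and $(j+1)x^iH^ju^2\equiv i\,x^{i-1}H^{j+1}$. So the proposed basis spans $\R/D\R$.

In the equation $u''=2u^3+au+yu$, the last term has degree three less than the others. Therefore the series for $u$ is a sum of homogeneous parts of degrees $1,-2,-5,\dots$. The same is true of $H-h$, because $H'=-u^2$. It follows that
\[
\Res_\eps x^iH^ju=\eps\,(a^ih^j+\cdots),\qquad \Res_\eps x^iH^{j+1}=(j+1)a^ih^j+\cdots,
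\]
where the dots denote terms of lower degree that do not depend on $\eps$. These pairs of residues form a basis of $\C[a,h]^2$. Since total derivatives have no residues, all three assertions follow.
\end{proof}

\begin{lemma}\label{powers}
For $n\geq1$, the residues of $u^n$ are constant if and only if $n=1$, $2$ or $4$.
\end{lemma}

\begin{proof}
We have $u^2=-DH$ and $3u^4=-3H+D(uv+2xH)$, which proves sufficiency. Now take $\eps=1$, $h=0$, and use the local coordinate $z=1/u$, of degree $-1$. Since $(z')^2=1+xz^2+Hz^4$, the residue of $u^n$ is the coefficient of $z^{n-1}$ in
\[
\frac{dx}{dz}=(1+xz^2+Hz^4)^{-1/2}.
\]
The part of degree $0$ is $(1+az^2)^{-1/2}$. So for odd $n$ the residue has a nonzero part of degree $n-1$. For $a=-1$, integration shows that the leading homogeneous parts of $x-a$ and $H$ are $\arcsin z$ and $\sqrt{1-z^2}/z$. The part of degree $-3$ of $dx/dz$ is then
\[
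-\frac12\Bigl(\frac{z^2\arcsin z}{(1-z^2)^{3/2}}+\frac{z^3}{1-z^2}\Bigr).
\]
Its coefficients of $z^3,z^5,\dots$ are all negative. So for even $n\ge6$ the residue has a nonzero part of degree $n-4>0$.
\end{proof}

\section{Poles and the quartic oscillator}\label{sec:osc}

Write $[ij]=\det(e_i,e_j)$. By \eqref{stokes},
\begin{equation}\label{brackets}
[j-1,j+1]=(-1)^{j-1}s_j,\qquad [j-1,j+2]=(-1)^{j-1}(1+s_js_{j+1}).
\end{equation}
The six lines $\C e_j$ are six points of a projective line. Taken up to M\"obius transformations, they form the \emph{configuration} of $s$. We attach them to the vertices $0,\dots,5$ of a hexagon. In a triangulation of the hexagon, a diagonal $ik$ lies in a quadrilateral $(i,j,k,l)$, listed counterclockwise, and we give it the cross-ratio
\[
X_{ik}=\frac{[jk][il]}{[ij][kl]}.
\]
If the brackets of all edges of the triangulation are nonzero, its cross-ratios determine the configuration.

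There are six centrally symmetric triangulations $\Delta_j^\pm$, $j=1,2,3$. Each consists of the short diagonal $\{j-1,j+1\}$, the opposite short diagonal, and one diameter. From \eqref{brackets} we find the following cross-ratios.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 &\text{diameter}&X\text{ of the short diagonals}&X\text{ of the diameter}\\ \hline
\Delta_j^+&\{j-1,j+2\}&-(1+s_js_{j+1})&s_j^{-2}\\
\Delta_j^-&\{j-2,j+1\}&-(1+s_{j-1}s_j)^{-1}&s_j^{2}
\end{array}
\end{equation}
The data $s$ and $-s$ have the same configuration. If $s_1(1+s_1s_2)\ne0$, the row $\Delta_1^+$ shows that no other data have this configuration.

The even quartic oscillator
\begin{equation}\label{osc}
\psi''=q\,\psi,\qquad q(\lambda)=4h-(4\lambda^2+a)^2,
\end{equation}
also has a line of decaying solutions on each of the six rays, and lines on adjacent rays are distinct. So it too has a configuration. The next lemma is known in several forms \cite{IN,BCG}. We include a proof in our normalization.

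\begin{lemma}\label{poleosc}
Suppose that $s_1(1+s_1s_2)\ne0$. Then $u(x;s)$ has a pole with parameters $(a,h)$, for one of the two signs $\eps$, if and only if \eqref{osc} has the same configuration as $s$.
\end{lemma}

\begin{proof}
First let $u$ be any solution with a pole $(1,a,h)$. For a solution $(\psi_1,\psi_2)$ of \eqref{lax}, the function $\psi=\psi_1-i\psi_2$ satisfies
\[
\psi''=\bigl(4(H-u)-(4\lambda^2+x)^2\bigr)\psi+\frac{8\lambda}{b}\,(\psi'+4u\lambda\psi),\qquad b=4\lambda^2+x+2u^2-2u'.
\]
Put $x=a+i\tau$ and let $\tau\downarrow0$. By \eqref{laurent}, $H-u\to h$ and $b=4(\lambda^2-\tau^{-2})+O(1)$. So the equation tends to \eqref{osc} uniformly on compact sets.

On the six rays, $|b|\ge c(|\lambda|^2+\tau^{-2})$ with $c>0$. Hence $m=\psi'/\psi$ satisfies
\[
m'=-m^2-16\lambda^4+O(|\lambda|^2)+O(1)\,m,
\]
uniformly in $\tau$. On a given ray, choose the sign of $m_0=\pm4i\lambda^2$ so that $m_0\,d\lambda<0$ in the outward direction. Beyond a radius independent of $\tau$, the region $|m-m_0|\le|\lambda|^2$ is invariant under inward integration. By compactness some solution stays in it, and this is the decaying solution. The property passes to the limit. Thus the six decaying lines, described by Cauchy data at $\lambda=0$, converge to those of \eqref{osc}.

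For $\tau>0$ these lines are M\"obius images of the fixed lines $\C e_j$. If the M\"obius transformations degenerated along a subsequence, then all the lines different from one exceptional line would have a common limit. Adjacent limits are distinct, so $e_0,e_2,e_4$ or $e_1,e_3,e_5$ would be proportional. This means $s=0$ and $u\equiv0$, which is impossible. So the configurations agree. For $\eps=-1$, apply this to $-u$.

Conversely, suppose that \eqref{osc} has the configuration of $s$. Then so does the solution with the pole $(1,a,h)$, which is therefore $\pm u(x;s)$.
\end{proof}

We now recall grafting. Take an ideal hyperbolic hexagon with labelled vertices, realized in a round disc of the Riemann sphere. Give its diagonals \emph{angles} $\omega_{ik}\ge0$ in such a way that diagonals with positive angle do not cross. Cut along each of these diagonals and insert a circular lune of angle $\omega_{ik}$, which may exceed $2\pi$. Attach a lune of infinite angle along each side. The result is a surface spread over the sphere.

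\begin{thm}\label{graft} {\bf [Grafting]} {\rm(\cite[Theorem 1.2 and Section 5]{GM}; see also \cite[Theorem 1.1]{GG})}
This surface is conformally the plane. In a suitable coordinate, its map to the sphere is a ratio of two solutions of
\[
\psi''=(-16\lambda^4+q_2\lambda^2+q_1\lambda+q_0)\psi ,
\]
and the vertex $j$ is sent to the asymptotic value on the $j$th ray. The construction is a homeomorphism from the space of ideal hexagons with angles onto the space $\C^3$ of coefficients $(q_0,q_1,q_2)$.
\end{thm}

The substitution $\lambda\mapsto-\lambda$ shifts the labels by $3$. Hence the oscillators \eqref{osc} correspond exactly to the centrally symmetric hexagons with angles. The diagonals of positive angle are then contained in at least one $\Delta_j^\pm$, and we call any such triangulation \emph{compatible}. Each triangle of a compatible triangulation is mapped to a triangle with distinct vertices, so the brackets of its edges are nonzero. Inserting a lune rotates one side of a diagonal relative to the other. Therefore
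\begin{equation}\label{shear}
X_{ik}=\exp(\ell_{ik}+i\omega_{ik}),
\end{equation}
where the real numbers $\ell_{ik}$ are the shear coordinates of the hexagon. The shears may be prescribed freely, and they determine the hexagon. By Lemma \ref{poleosc}, \emph{the poles of $u(x;s)$ correspond bijectively to the symmetric systems of angles such that $\omega_{ik}\equiv\arg X_{ik}(s)$ modulo $2\pi$ on a compatible triangulation with nonzero brackets.}

Let $Z(s)=Z_+(s)\cup Z_-(s)$ be the set of poles of $u(x;s)$, split according to $\eps$.

\begin{lemma}\label{cover}
The sets $Z(s)$ form a covering space of $M$. On it, $a$ and $h$ are holomorphic and $\eps$ is locally constant.
\end{lemma}

\begin{proof}
The residues of $H$, $u$, $xH$ and $H^2$ are $1$, $\eps$, $a$ and $2h$. Integrating these four functions around a small circle shows that a pole persists as a single pole when $s$ varies, with the same $\eps$ and with holomorphic $a,h$.

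It remains to lift paths. Let $s(\tau)$, $0\le\tau\le\tau_0$, be a path in $M$, and follow a pole for $\tau<\tau_0$. On $M_2$ all the cross-ratios in \eqref{table} are finite and nonzero. On $M_1$ the triangulations $\Delta_2^\pm$ cannot be compatible, since $[13]=0$, and the other cross-ratios are finite and nonzero. So the shears are bounded.

Each angle is continuous in $\tau$. At each time it is either zero or congruent to one of finitely many functions $\arg X(s(\tau))$. For $\tau$ near $\tau_0$ it therefore avoids a fixed arc modulo $2\pi$, and so it is bounded. By Theorem \ref{graft}, $(a,h)$ stays in a compact set. A limit point of $a$ is a pole of $u(x;s(\tau_0))$, and the first paragraph extends the lift through $\tau_0$.
\end{proof}

\section{Monodromy of the poles}\label{sec:mon}

We begin with the Ablowitz--Segur solutions. The positions of their poles depend only on $\gamma=k^2$.

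\begin{thm}\label{lattice} {\bf [Poles of the Ablowitz--Segur solutions]}
Let $0<\gamma<1$. The poles can be labelled by $(m,n)\in\Z^2$ so that a counterclockwise circuit of $\gamma$ around $0$, and a clockwise circuit around $1$, induce respectively
\[
S(m,n)=\begin{cases}(m+1,n),&n\ge0,\\(m-1,n),&n<0,\end{cases}
\qquad
T(m,n)=\begin{cases}(m,n+1),&m\ge0,\\(m,n),&m<0.\end{cases}
\]
Two poles have the same residue if and only if their labels $m$ have the same parity.
\end{thm}

\begin{proof}
Put $\xi=\omega_{25}-\omega_{03}-\omega_{14}$ and $\eta=\omega_{02}-\omega_{24}$. These vary continuously with the pole. The four possible triangulations correspond to the four quadrants of the $(\xi,\eta)$-plane. By \eqref{table} and \eqref{shear}, the poles are given by the following congruences modulo $2\pi$.
\[
\begin{array}{c|c|c|c}
&\text{quadrant}&\xi&\eta\\ \hline
\Delta_1^+&\xi\le0,\ \eta\ge0&\arg(-\gamma)&\pi\\
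\Delta_1^-&\xi\ge0,\ \eta\ge0&\arg(-\gamma)&-\arg(\gamma-1)\\
\Delta_3^+&\xi\ge0,\ \eta\le0&-\arg(-\gamma)&-\arg(\gamma-1)\\
\Delta_3^-&\xi\le0,\ \eta\le0&-\arg(-\gamma)&\pi
\end{array}
\]
For $0<\gamma<1$ the solutions are $\xi=(2m+1)\pi$, $\eta=(2n+1)\pi$. This defines the labels.

On a small circle about $0$, $\arg(\gamma-1)$ stays near $\pi$. So $\eta$ stays near its initial value, while $\xi$ changes by $2\pi\operatorname{sgn}\eta$. On a small clockwise circle about $1$, $\xi$ stays near its initial value, while $\eta$ increases by $2\pi$ if $\xi>0$ and is constant if $\xi<0$. This gives $S$ and $T$. The first circuit changes $u$ into $-u$ and the second does not. Hence $S$ reverses residues and $T$ preserves them, which implies the last assertion.
\end{proof}

For a set $Y$, let $\Alt(Y)$ be the group of even permutations of $Y$ with finite support. We use the elementary fact that $\Alt(Y)$ and $\Alt(Y')$ generate $\Alt(Y\cup Y')$ if $Y$ and $Y'$ meet and each has at least three elements.

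\begin{thm}\label{alt} {\bf [Alternating monodromy]}
For $M=M_1$ and for $M=M_2$, the sets $Z_\pm(s)$ are infinite, and the image of $\pi_1(M,s)$ in the permutation group of $Z(s)$ contains $\Alt(Z_+)\times\Alt(Z_-)$.
\end{thm}

\begin{proof}
\emph{The family $M_1$.} The image consists of the elements of $\langle S,T\rangle$ that preserve the parity of $m$. We compose from right to left. The commutator $C=T^{-1}S^{-1}TS$ consists of the two infinite cycles
\begin{gather*}
\cdots\to(3,-1)\to(1,-1)\to(-1,0)\to(-1,1)\to\cdots,\\
\cdots\to(2,-1)\to(0,-1)\to(0,-2)\to(0,-3)\to\cdots .
\end{gather*}
Its conjugate $C'=(S^{-1}T)\,C\,(S^{-1}T)^{-1}$ consists of the cycles
\begin{gather*}
\cdots\to(2,0)\to(0,0)\to(-2,0)\to(-2,1)\to\cdots,\\
\cdots\to(1,0)\to(-1,0)\to(1,-1)\to(1,-2)\to\cdots .
\end{gather*}
The supports of $C$ and $C'$ meet only in $(1,-1)$ and $(-1,0)$. One reads off that $K=CC'C^{-1}C'^{-1}$ is the product of the transpositions
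\[
(-1,0)\leftrightarrow(-1,1),\qquad (1,-1)\leftrightarrow(1,-2).
\]
Hence $KTKT^{-1}$ is a $3$-cycle on $(1,-2),(1,-1),(1,0)$.

Conjugating by powers of $T$, we obtain the alternating group of the column $m=1$. Conjugating by powers of $S$, we obtain that of every upper half-column ($n\ge0$) and every lower half-column ($n<0$). Using $T$ again gives the alternating group of every full column $m\ge0$. Finally, $S^j$ maps this column to the union of the upper half of column $m+j$ and the lower half of column $m-j$. These unions link all half-columns of a given parity, which proves the claim.

\emph{The family $M_2$.} Let $\mathcal N$ be a small connected neighbourhood of $s=0$ on \eqref{cubic}. On $\mathcal N\cap M_2$, all cross-ratios of short diagonals are near $-1$. So for every pole exactly one pair of short diagonals has positive angle, and this angle exceeds $\pi/2$. We obtain a locally constant partition $Z=Y_1\cup Y_2\cup Y_3$, where $Y_j$ is defined by $\omega_{j-1,j+1}>0$.

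Choose finitely many loops generating $\pi_1(M_1)$, based in $\mathcal N$. Let $\mathcal V$ be a small neighbourhood of their union on the surface \eqref{cubic}. Over $\mathcal V$ the short cross-ratios of $\Delta_2^\pm$ are near $-1$. Thus either $\omega_{13}>\pi/2$, or $\omega_{13}=0$ and only $\Delta_1^\pm,\Delta_3^\pm$ can be compatible. The proof of Lemma \ref{cover} shows that the poles with $\omega_{13}=0$ form a covering of all of $\mathcal V$, including the locus $s_2=0$.

Push the loops into $M_2$ by keeping $s_1$ and replacing $s_2=0$ by a small imaginary constant. On $Y_1\cup Y_3$ the new loops act as the old ones did, since they are homotopic to them in $\mathcal V$. On $Y_2$ they act trivially. Indeed, the cross-ratio $s_2^{\pm2}$ of the diameter is a negative constant, and the short cross-ratio stays near $-1$. So the triangulation never changes, and the angles return to their initial values.

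The monodromy group therefore contains $\Alt(Z_\eps\setminus Y_2)$ for both signs. This holds at every base point in the connected set $\mathcal N\cap M_2$. The symmetry $u(x)\mapsto e^{2\pi i/3}u(e^{2\pi i/3}x)$ of \eqref{pII} preserves residues and rotates the six rays by two steps, so it permutes the $Y_j$ cyclically. Hence the group also contains $\Alt(Z_\eps\setminus Y_1)$. The set $Z_\eps\cap Y_3$ is nonempty by Theorem \ref{lattice}, so these two groups generate $\Alt(Z_\eps)$.
\end{proof}

\section{Large poles}\label{sec:wkb}

As local coordinates on $M_2$ we take logarithms of the cross-ratios of $\Delta_1^+$,
\[
\zeta_1=\log(-1-s_1s_2),\qquad \zeta_2=\log s_1^{-2}.
\]
On $M_1$ we have $\zeta_1=i\pi$, and $\zeta_2$ is a coordinate. We write $\partial^\mu$ for derivatives in these coordinates, with $\mu_1=0$ in the case of $M_1$. By Lemma \ref{cover}, the parameters $a_p,h_p$ of a pole $p$ are holomorphic functions of $\zeta$.

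\begin{prop}\label{linear}
Fix $s^0\in M$ and a sign $\eps$. Let $r_\mu\in\C[a,h]$ be finitely many polynomials. Suppose that
\[
\sum_\mu\partial^\mu\bigl[r_\mu(a_p,h_p)\bigr]\Big|_{s=s^0}
\]
takes the same value for all but finitely many $p\in Z_\eps(s^0)$. Then every $r_\mu$ is constant.
\end{prop}

We first prove the semiclassical version of this statement. For $h(a^2-4h)\ne0$, the Riemann surface of $\sqrt q$ is an elliptic curve. The form $\sqrt q\,d\lambda$ has no residues, since $q$ is even. Let $z=(z_1,z_2)$ be its periods over a homology basis. The $h$-derivative of this form is the holomorphic form $2\,d\lambda/\sqrt q$, and its $a$-derivative is $-(4\lambda^2+a)\,d\lambda/\sqrt q$. Riemann's bilinear relation gives
\[
\det\frac{\partial(z_1,z_2)}{\partial(a,h)}=\pm2\pi i .
\]
So $z_1,z_2$ are local coordinates on the $(a,h)$-plane.

\begin{lemma}\label{classical}
Suppose that $r_\mu\in\C[a,h]$ and $\sum_\mu\partial_z^\mu r_\mu=0$ on an open set. Then $r_0=0$ and every $r_\mu$ is constant.
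\end{lemma}

\begin{proof}
Let $\pm\lambda_1,\pm\lambda_2$ be the zeros of $q$. Circuits around $a^2=4h$ and $h=0$ act on the periods by nontrivial unipotent matrices. Their vanishing cycles encircle $\{-\lambda_1,\lambda_1\}$ and $\{\lambda_1,\lambda_2\}$, and these cycles intersect once. So the monodromy group of the periods is Zariski dense in $SL_2(\C)$.

Continuing the relation and using density, we obtain $\sum_\mu(g\,\partial_z)^\mu r_\mu=0$ for every $g\in SL_2(\C)$. Write
\[
(g\,\partial_z)^\mu=\sum_{|\nu|=|\mu|}\rho_{\mu\nu}(g)\,\partial_z^\nu .
\]
The $\rho_{\mu\nu}$ are the matrix coefficients of the symmetric powers of $\C^2$. These representations are irreducible and pairwise inequivalent, so the $\rho_{\mu\nu}$ are linearly independent functions of $g$. Therefore $\partial_z^\nu r_\mu=0$ whenever $|\nu|=|\mu|$. In particular $r_0=0$, and each $r_\mu$ is a polynomial in $z$. Since $r_\mu$ is single-valued, this polynomial is invariant under $SL_2(\C)$, and hence constant.
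\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Choose $(a,h)$ so that $q\,d\lambda^2$ has simple zeros and no horizontal trajectory joining two zeros. This is possible because such a trajectory gives a nonzero real period, and $(a,h)\mapsto(c^2a,c^4h)$ multiplies all periods by $c^3$. The horizontal trajectories then define a centrally symmetric triangulation of the hexagon, with one zero in each triangle (see \cite{GMN} or \cite[Section 2]{All}). After a rotation of $\lambda$ by a multiple of $\pi/3$, and complex conjugation if necessary, we may assume that it is $\Delta_1^+$.

Let $z_1$ and $z_2$ be the periods around the pairs of zeros adjacent to the diagonals $02$ and $03$. The pairs share one zero, so the two cycles form a basis. Rescaling $\lambda$ turns the oscillator with parameters $(\Lambda^{2/3}a,\Lambda^{4/3}h)$ into $\psi''=\Lambda^2q\psi$. With suitable orientations of the cycles, its cross-ratios have the standard WKB asymptotics \cite{GMN}
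\begin{equation}\label{wkb}
X_{02}=\pm e^{\Lambda z_1}\bigl(1+O(\Lambda^{-1})\bigr),\qquad
X_{03}=\pm e^{\Lambda z_2}\bigl(1+O(\Lambda^{-1})\bigr),\qquad\Lambda\to+\infty .
\end{equation}
These are uniform near the chosen point. Indeed, each bracket $[ij]$ involved is computed on a horizontal trajectory joining the directions $i$ and $j$. Along this fixed path $\operatorname{Re}\int\sqrt q\,d\lambda$ remains monotone for nearby $(a,h)$, so the Liouville--Green error bounds \cite[Chapter 6]{Olv} apply uniformly.

By \eqref{wkb}, the maps $(a,h)\mapsto\Lambda^{-1}(\log X_{02},\log X_{03})$ converge uniformly to the period map. For large $\Lambda$ they have holomorphic inverses $F_\Lambda$ on a fixed ball $\Omega$. These converge, with all derivatives, to the inverse $F$ of the period map. By Lemma \ref{poleosc}, each point
\[
z=\Lambda^{-1}\bigl(\zeta(s)+2\pi i(m,n)\bigr)\in\Omega,\qquad m,n\in\Z,
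\]
gives a pole $p$ of $u(x;s)$, whose parameters are obtained by rescaling $F_\Lambda(z)$. Increasing $\zeta_2$ continuously by $2\pi i$ changes $s$ into $-s$. So the poles given by $(m,n)$ and $(m,n+1)$ have opposite residues. As $\Lambda\to\infty$, the points $z$ that give poles in $Z_\eps(s^0)$ therefore become dense in $\Omega$, and these poles leave every finite set.

If $r$ is homogeneous of degree $d$, then at such a pole
\begin{equation}\label{scaling}
\partial^\mu\bigl[r(a_p,h_p)\bigr]=\Lambda^{d/3-|\mu|}\,\partial_z^\mu(r\circ F_\Lambda)(z).
\end{equation}
By changing constant terms, we may assume that the sum in the proposition is zero and that $r_\mu$ has no constant term for $\mu\ne0$. Suppose that some $r_\mu$ is nonzero. Among all nonzero homogeneous parts of the $r_\mu$, keep those for which $d/3-|\mu|$ is largest, and call them $\tilde r_\mu$. Divide the relation by the corresponding power of $\Lambda$ and let $\Lambda\to\infty$. By \eqref{scaling},
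\[
\sum_\mu\partial_z^\mu(\tilde r_\mu\circ F)=0\quad\text{on }\Omega.
\]
Lemma \ref{classical} forces all $\tilde r_\mu$ to vanish, a contradiction.
\end{proof}

\section{Analytic continuation of the total integrals}\label{sec:cont}

For complex $s$, infinitely many poles may cross the real axis. To avoid them we bend the ends of the contour so that the phase of the oscillations remains real.

At the left end we substitute
\[
u=(-x)^{-1/4}w(t),\qquad t=\tfrac23(-x)^{3/2}.
\]
For $M_2$, let $\sigma=-\operatorname{sgn}\operatorname{Im}s_1$ at the centre of $M^0$, and at the right end substitute
\[
u=i\sigma\sqrt{x/2}+x^{-1/4}w(t),\qquad t=\tfrac{2\sqrt2}{3}x^{3/2}.
\]
In both cases \eqref{pII} becomes
\begin{equation}\label{weq}
w''+w=c_1t^{-1/2}w^2+c_2t^{-1}w^3+c_3t^{-3/2}-\tfrac5{36}t^{-2}w
\end{equation}
with constant $c_j$. On the left, $c_1=c_3=0$ and $c_2=4/3$. On the right, $c_1^2=-3\sqrt2$ and $c_2=2\sqrt2/3$. For $(\alpha,\beta)\in\C^2$ put
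\begin{equation}\label{kappa}
\kappa=-\bigl(\tfrac53c_1^2+\tfrac32c_2\bigr)\alpha\beta,\qquad\theta=t+\kappa\log t,\qquad A=\alpha e^{i\theta},\qquad B=\beta e^{-i\theta}.
\end{equation}
The \emph{tail} is the curve on which $\theta$ is real and large. On it, $t=\theta-\kappa\log\theta+o(1)$, and $A$ and $B$ are bounded.

\begin{lemma}\label{tail}
Equation \eqref{weq} has a formal solution $\sum_{n\ge0}t^{-n/2}w_n(A,B)$ with polynomial $w_n$, where
\[
w_0=A+B,\qquad w_1=c_1\bigl(2AB-\tfrac13A^2-\tfrac13B^2\bigr).
\]
For every $(\alpha,\beta)\in\C^2$ there is a true solution with this asymptotic expansion along the tail. It is holomorphic in $(\alpha,\beta)$. The expansion is locally uniform in $(\alpha,\beta)$ and may be differentiated in $t$. If $\kappa$ is real, this is the only solution with $w=w_0+t^{-1/2}w_1+O(t^{-5/8})$.
\end{lemma}

\begin{proof}
On formal series, $d/dt=\partial_t+(1+\kappa/t)\Theta$, where $\Theta=i(A\partial_A-B\partial_B)$. At order $t^{-n/2}$ the equation prescribes $(\Theta^2+1)w_n$ in terms of the earlier $w_j$. The operator $\Theta^2+1$ is diagonal on monomials, and its kernel consists of the terms $pA+p'B$ with $p,p'\in\C[AB]$. The solvability condition at order $t^{-1}$ is the formula \eqref{kappa} for $\kappa$. For $n\ge1$, let $p_nA+p_n'B$ be the kernel part of $w_n$. The solvability condition at order $t^{-(n+2)/2}$ prescribes
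\[
-in\,p_n+2\kappa(p_n+p_n')\quad\text{and}\quad in\,p_n'+2\kappa(p_n+p_n').
\]
This linear system has determinant $n^2$, so the recursion has a polynomial solution. Parity gives $p_1=p_1'=0$.

Let $W$ be a partial sum that satisfies \eqref{weq} up to $O(\theta^{-N})$, with $N$ large, and put $L=\log\theta$. Let $\Phi$ be the matrix whose columns are the derivatives of $(W,W')$ in $\alpha$ and $\beta$ at fixed $t$. On the tail $\Phi=O(L)$, and $\Phi$ solves the equation linearized at $W$ up to $O(\theta^{-N}L)$. The leading terms give $\det\Phi\to-2i$; the logarithms cancel because $\kappa$ depends only on $\alpha\beta$. Writing $(w,w')^T=(W,W')^T+\Phi f$, we obtain
\[
\frac{df}{d\theta}=O(\theta^{-N}L)+O(\theta^{-N}L^2|f|)+O(\theta^{-1/2}L^3|f|^2),
\]
with the corresponding Lipschitz bounds in $f$. For large $\theta_0$, integration from infinity is a contraction on the ball $\sup_{\theta\ge\theta_0}\theta^{3/5}|f|\le1$, locally uniformly in $(\alpha,\beta)$. The fixed point is holomorphic in $(\alpha,\beta)$ and is $O(\theta^{2-N})$.

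Any solution for which $w-W$ and $w'-W'$ are $O(\theta^{-5/8})$ lies in this ball once $\theta_0$ is large enough. So the solution does not depend on $N$. For real $\kappa$, the bound on $w-W$ implies the same bound on its second derivative by the equation, and hence on its first derivative. This proves uniqueness.
\end{proof}

At physical points, the connection formulae for \eqref{pII} \cite{IK,DZ,FIKN} give $w=w_0+O(t^{-2/3}\log t)$ on the left. We use them as stated in \cite[Sections 2 and 3]{BBDI}. On the right, \cite[Theorem 4.1]{BBDI} gives $w=w_0+t^{-1/2}w_1+O(t^{-5/6})$. So at each end $u$ is the solution of Lemma \ref{tail}. Introduce the entire functions
\[
g_\pm(\kappa)=\frac{\sqrt\pi\,e^{\pi\kappa/2\mp i\pi/4}\,12^{\pm i\kappa}}{\Gamma(\pm i\kappa)} .
\]
With the help of $|\Gamma(i\kappa)|^2=\pi/(\kappa\sinh\pi\kappa)$, the connection formulae take the form
\begin{equation}\label{conn}
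\begin{aligned}
&\text{left:}&\kappa&=\frac{\log(1-s_1s_3)}{2\pi},&\alpha&=\frac{g_+(\kappa)}{s_1},&\beta&=\frac{g_-(\kappa)}{s_3};\\
&\text{right:}&\kappa&=\frac{\log(i\sigma s_2)}{\pi},&\alpha&=\frac{2^{-3/4}\sigma g_+(\kappa)}{1+s_2s_3},&\beta&=-\frac{2^{-3/4}\sigma g_-(\kappa)}{1+s_1s_2}.
\end{aligned}
\end{equation}
We need only two features of these expressions. They are holomorphic on the universal cover $\widetilde M$, and they are unchanged by loops in the commutator subgroup of $\pi_1(M)$.

Insert \eqref{conn} into Lemma \ref{tail}. The monodromy data of the resulting solution are holomorphic on $\widetilde M$, and they equal $s$ at the physical points of $M^0$. These points form a set of uniqueness, so the data equal $s$ everywhere. Thus, for every $\tilde s\in\widetilde M$, the solution $u(x;s)$ has no poles on the tails and has the expansions of Lemma \ref{tail} there, locally uniformly in $\tilde s$. For $M_1$, the right tail is the far part of the positive axis. There $u\sim k\Ai(x)$ decays exponentially, locally uniformly in $k\in\C$.

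Substitute the expansion into $P\in\R$ and integrate the oscillating terms by parts repeatedly. On each tail we get
\[
P\,dx=d\Xi_\pm+O(\theta^{-2})\,d\theta,
\]
where $\Xi_\pm$ is a finite combination of $\log(\pm x)$ and terms $t^\nu e^{im\theta}$, $(\nu,m)\ne(0,0)$, with coefficients polynomial in $\alpha,\beta$. For $M_1$ we take $\Xi_+=0$. Call a simple curve $\Gamma$ \emph{admissible} if it avoids the poles, begins along the left tail and ends along the right tail. Define
\[
I_P(\Gamma)=\lim\Bigl(\int_{x_-}^{x_+}P\,dx-\Xi_+(x_+)+\Xi_-(x_-)\Bigr)
\]
as $x_\pm$ tend to the ends of $\Gamma$. At a physical point, $I_P(\mathbb R)$ is the total integral of Section \ref{sec:statement}.

Let $U$ be the set of poles in the upper half-plane at the centre of $M^0$. By Lemma \ref{cover} we regard it as a subset of $Z(s)$ for all $s\in M^0$. Write $\Res_pP=(\Res_\eps P)(a_p,h_p)$ for $p\in Z_\eps$.

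\begin{prop}\label{continuation}
The function $I_P$ continues holomorphically along every path in $M$. If $s\in M^0$ and $g$ lies in the commutator subgroup of $\pi_1(M,s)$, then $gU$ differs from $U$ by a finite set, and continuation along $g$ gives
\begin{equation}\label{jump}
I_P^{\,g}=I_P+2\pi i\sum_{p\in Z(s)}\bigl(\mathbf 1_{gU}(p)-\mathbf 1_U(p)\bigr)\Res_pP .
\end{equation}
The four sets $Z_\pm\cap U$ and $Z_\pm\setminus U$ are infinite.
\end{prop}

\begin{proof}
Over $\widetilde M$ the poles can be labelled by a fixed set. Let $U(\Gamma)$ be the set of poles to the left of $\Gamma$. Two admissible curves differ by a compact cycle. So $U(\Gamma)$ and $U(\Gamma')$ differ by a finite set, and
\[
I_P(\Gamma')-I_P(\Gamma)=2\pi i\sum_p\bigl(\mathbf 1_{U(\Gamma')}(p)-\mathbf 1_{U(\Gamma)}(p)\bigr)\Res_pP .
\]
When $\tilde s$ varies slightly, $\Gamma$ can be moved with the tails without meeting a pole. Then $U(\Gamma)$ is unchanged and $I_P(\Gamma)$ is holomorphic. Since $\widetilde M$ is connected, $U(\Gamma)$ always differs from $U$ by a finite set. Hence
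\[
I_P(\Gamma)+2\pi i\sum_p\bigl(\mathbf 1_U(p)-\mathbf 1_{U(\Gamma)}(p)\bigr)\Res_pP
\]
is independent of $\Gamma$ and holomorphic on $\widetilde M$. This is the required continuation. After a loop in the commutator subgroup, the tails and $\Xi_\pm$ are the same as at the start. We may therefore use the same curve $\Gamma$, which gives \eqref{jump}.

For real $k\in(-1,1)$, $k\ne0$, complex conjugation preserves each of the infinite sets $Z_\pm$ and exchanges the half-planes. So the four sets are infinite. A small quarter circle joins real $k$ to imaginary $k$, and $\kappa$ is real at both ends. Thus the real axis is admissible at both ends, and the claim follows for imaginary $k$.

For generic purely imaginary solutions, no pole ever lies on the real axis. By Lemma \ref{cover}, the cardinalities of the four sets are therefore constant on each of the two connected sets $\{\pm\operatorname{Im}s_1>0,\ s_1\ne\pm i\}$. When $s_1$ is near a nonzero real number, any given finite set of poles of the corresponding Ablowitz--Segur solution persists. So these cardinalities are infinite.
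\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vector fields $\partial/\partial\zeta_j$ are rational on $M$, so we may use the derivatives $\partial^\mu$ of Section \ref{sec:wkb}. Fix a bound on $|\mu|$ and form the vectors
\[
J=\bigl(\partial^\mu I_{P_i}\bigr)_{i,\mu}\in\C^N,\qquad
\varphi(p)=2\pi i\bigl(\partial^\mu\Res_pP_i\bigr)_{i,\mu}\in\C^N .
\]
Suppose that $Q(s;J(s))=0$, where $Q$ is a nonzero polynomial with tame coefficients. Let $E$ be a thin set that serves for all the coefficients. Choose $s^0\in M^0\setminus E$ such that $Q_0=Q(s^0;\cdot)$ is not the zero polynomial. Its degree $d$ is at least $1$. From now on, $J$ and $\varphi$ are evaluated at $s^0$.

\emph{Step 1: loops that fix the coefficients.} Taking iterated commutators of the individual laws, in disjoint sets of letters, we find a nontrivial commutator word that is a law for the monodromy of every coefficient. Let $\mathcal G\subset\pi_1(M\setminus E,s^0)$ be the subgroup generated by its values. Loops in $\mathcal G$ fix the coefficients of $Q$, and \eqref{jump} applies to them.

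The group $\Alt(Z_\eps)$ is simple. It obeys no law, since it contains every finite group and free groups are residually finite. So it is generated by the values of our word on its own elements. The map $\pi_1(M\setminus E)\to\pi_1(M)$ is onto. By Theorem \ref{alt}, the image of $\mathcal G$ thus contains $\Alt(Z_+)\times\Alt(Z_-)$.

\emph{Step 2: exchanging poles.} Call $(p,p')$ an \emph{exchange} if $p\notin U$, $p'\in U$, and the two poles have the same sign $\eps$. Take $d$ disjoint exchanges $(p_l,p_l')$ and put $v_l=\varphi(p_l)-\varphi(p_l')$. Any subset $\mathcal I$ of them is performed by a loop in $\mathcal G$. If the parity needs correcting, we add a transposition of two other poles in $Z_\eps\cap U$. Continuing the relation along this loop and using \eqref{jump}, we obtain
\[
Q_0\Bigl(J+\sum_{l\in\mathcal I}v_l\Bigr)=0\qquad\text{for all }\mathcal I\subset\{1,\dots,d\}.
\]
The alternating sum over $\mathcal I$ gives
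\begin{equation}\label{polar}
\widehat Q(v_1,\dots,v_d)=0,
\end{equation}
where $\widehat Q\ne0$ is the symmetric multilinear form of the top-degree part of $Q_0$.

\emph{Step 3: exchanges span $\C^N$.} We claim that, even after any finite set of poles is discarded, the vectors $\varphi(p)-\varphi(p')$ of the remaining exchanges span $\C^N$. Suppose that a linear functional with coefficients $c_{i\mu}$ annihilates them. Since $Z_\eps\cap U$ and $Z_\eps\setminus U$ are both infinite, the functional takes a single value on $\varphi(p)$ for all but finitely many $p\in Z_\eps$. By Proposition \ref{linear}, the polynomials
\[
\Res_\eps\sum_ic_{i\mu}P_i
\]
are constant, for every $\mu$ and both signs. By Theorem \ref{residue}, $\sum_ic_{i\mu}P_i\in D\R+\C u+\C H$. The hypothesis now gives $c_{i\mu}=0$, which proves the claim.

By Step 3 we can choose disjoint exchanges one at a time so that $\widehat Q(v_1,\dots,v_l,\cdot,\dots,\cdot)\neq0$ for each $l$. For $l=d$ this contradicts \eqref{polar}. The last sentence of the theorem follows from the basis in Theorem \ref{residue}.
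\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
Theorem \ref{main} with $n=1$ shows that (i) implies (iii). Theorem \ref{residue} shows that (ii) and (iii) are equivalent. If (ii) holds, then by \eqref{jump} the commutator subgroup of $\pi_1(M)$ changes $I_P$ only by additive constants. So the second commutator subgroup acts trivially on all branches, and $I_P$ is tame. The statement about $u^n$ follows from Lemma \ref{powers}.
\end{proof}

\begin{remark}
By Theorem \ref{residue} and Proposition \ref{linear}, a polynomial whose residues vanish at all but finitely many poles of \emph{one} solution $u(x;s)$, $s\in M$, is already a total derivative. This is the converse of the residue property of the mKdV densities noted in \cite[Remark 1]{BBDI}.
\end{remark}

\begin{remark}
Theorem \ref{main} concerns functions of the monodromy data. It implies that, for all $k\in(0,1)$ outside a countable set, the values of the integrals listed there are algebraically independent over $\mathbb Q$. It does not decide the arithmetic nature of the integrals of a given solution, such as the Hastings--McLeod solution.
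\end{remark}

\end{document}
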